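\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Universal optimality for polarization]{Universal optimality for polarization: local validity and global failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polarization of a configuration in $\R^d$ is the infimum of the potential it generates. We ask whether one configuration of given density can maximize it for all completely monotone functions of the squared distance, as the best lattices in dimensions $1$, $2$, $8$ and $24$ do for energy. We prove that no such configuration exists in any dimension. In the plane, for a suitable sum of two Gaussians, a periodic configuration exceeds every lattice by more than three percent. On the other hand, for each such potential, the hexagonal lattice is optimal among all configurations, periodic or not, that form a triangulation with nearly equal edges. For Riesz potentials this proves a local form of the conjecture of Borodachov, Hardin, Reznikov and Saff on the constant $\sigma_{s,2}$, for every $s>2$.
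\end{abstract}

\maketitle

\section{Introduction}

Packing and covering are the limits, for very steep potentials, of two optimization problems: minimal energy and maximal polarization. In the plane both geometric problems are solved by the hexagonal lattice (for covering, see \cite{Ker}). It is natural to ask how far this persists for other potentials.

By a \emph{configuration} we mean a locally finite multiset $X\subset\R^d$. With $B_R$ the ball of radius $R$ about the origin, its \emph{density} is the limit of $\#(X\cap B_R)/|B_R|$ as $R\to\infty$, and its \emph{lower density} is the lower limit. We call a potential \emph{admissible} if
\begin{equation}\label{adm}
f(x)=\int_0^\infty e^{-\alpha|x|^2}\,d\mu(\alpha),\qquad \int_{|x|>r}f(x)\,dx<\infty\quad\text{for all } r>0,
\end{equation}
where $\mu$ is a nonzero positive measure on $(0,\infty)$. By Bernstein's theorem, these are the nonzero completely monotone functions of $|x|^2$ that are integrable at infinity. They include the Gaussians and the Riesz potentials $|x|^{-s}$ with $s>d$. Set
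$$
U_f(y;X):=\sum_{x\in X}f(y-x),\qquad P_f(X):=\inf_{y\in\R^d}U_f(y;X).
$$
The quantity $P_f(X)$ is the \emph{polarization} of $X$; we write $P_s$ in the Riesz case. Since $f$ is radially decreasing,
\begin{equation}\label{contract}
P_f(tX)\geqslant P_f(X),\qquad 0<t\leqslant1.
\end{equation}
A configuration of density one is \emph{universally optimal for polarization} if it maximizes $P_f$ among configurations of density one for every admissible $f$. This is the analogue of the notion introduced for energy by Cohn and Kumar \cite{CK}.

The same problem governs the finite one. Let $\mathcal P_s(A;N)$ be the maximum, over $N$-point multisets $\omega_N\subset A$, of $\min_{y\in A}\sum_{x\in\omega_N}|y-x|^{-s}$. Borodachov, Hardin, Reznikov and Saff \cite{BHRS} proved that for $s>d$ the limit
$$
\sigma_{s,d}:=\lim_{N\to\infty}N^{-s/d}\,\mathcal P_s([0,1]^d;N)
$$
exists in $(0,\infty)$, and that it determines the leading term on a wide class of $d$-dimensional sets. The value of $\sigma_{s,1}$ follows from the theorem of Hardin, Kendall and Saff \cite{HKS} on the circle. For the plane, it is conjectured in \cite{BHRS} that
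\begin{equation}\label{conj}
\sigma_{s,2}=\frac{3^{s/2}-1}{2}\,\zeta_\Lambda(s),\qquad s>2.
\end{equation}
Here $\Lambda$ is the hexagonal lattice of density one and $\zeta_\Lambda(s)=\sum_{x\in\Lambda\setminus\{0\}}|x|^{-s}$.

The centers of the fundamental triangles of $\Lambda$ will be called \emph{holes}. Baernstein \cite{Bae} proved that for every Gaussian $f$ the function $U_f(\cdot\,;\Lambda)$ attains its minimum at the holes. Integrating in $\alpha$, we get
\begin{equation}\label{baer}
P_f(\Lambda)=U_f(c;\Lambda)\quad\text{for every hole $c$ and every admissible $f$.}
\end{equation}
Since $\Lambda$ and its holes together form a rotated copy of $\Lambda/\sqrt3$, the right-hand side of \eqref{conj} equals $P_s(\Lambda)$.

The evidence for the optimality of $\Lambda$ comes mainly from lattices. Faulhuber and Steinerberger \cite{FS19} proved local optimality among lattices for a class of potentials. B\'etermin, Faulhuber and Steinerberger \cite{BFS} then showed that $\Lambda$ is the best planar lattice for every admissible potential, answering a question of Hardin, Petrache and Saff \cite{HPS}. The minima of potentials of other lattices are studied in \cite{BMVZ}, and Gaussians on the line in \cite{FS23}. Faulhuber \cite{Fau} showed that $\Lambda$ is better than the honeycomb, and recorded the existence of universal maximizers as an open problem.

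The goal of this paper is to decide that problem for the class \eqref{adm}, and to establish what remains true. We show that universally optimal configurations for polarization exist in no dimension, and that the theorem of \cite{BFS} does not extend from lattices to periodic configurations. We also show that, for each admissible potential, $\Lambda$ is optimal under all deformations of small strain, with a tolerance independent of the period. That tolerance cannot be made independent of the potential.

We do not prove \eqref{conj} itself. We prove its local form for every $s>2$, with a non-explicit tolerance, and deduce that \eqref{conj} is equivalent to approximate crystallization. Nor do we decide global optimality for a single Gaussian.

Section~\ref{S2} presents the cases closest to \eqref{conj}. Section~\ref{S3} states the general results, and Section~\ref{S4} compares them with those for energy. The remaining sections contain the proofs.

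\section{Some special cases of the main results}\label{S2}

Let $a=(4/3)^{1/4}$ be the minimal distance in $\Lambda$.

\begin{defin}
Let $0<\delta<1/10$. A point $x$ of a planar configuration $X$ is \emph{$\delta$-regular} if the open disc of radius $3a/2$ about $x$ contains exactly six other points of $X$, and their distances from $x$ lie in $[(1-\delta)a,(1+\delta)a]$. These points are the \emph{neighbors} of $x$. A nonempty configuration is \emph{$\delta$-hexagonal} if all its points are $\delta$-regular.
\end{defin}

Such a configuration need not stay at bounded distance from any lattice, and its orientation may rotate through arbitrarily large angles from one region to another.

\begin{theorem}\label{riesz}
For every $s>2$ there is $\delta_s>0$ such that every $\delta_s$-hexagonal configuration $X$ of lower density at most one satisfies
$$
\inf_{y\in\R^2}\sum_{x\in X}\frac1{|y-x|^s}\leqslant\frac{3^{s/2}-1}{2}\,\zeta_\Lambda(s).
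$$
If $X$ is periodic of density one, equality holds only when $X$ is congruent to $\Lambda$.
\end{theorem}

As in \cite{BHRS}, a sequence of $N$-point multisets $\omega_N\subset A$ is \emph{asymptotically $s$-optimal} if the minimum of the potential of $\omega_N$ on $A$ is $(1+o(1))\mathcal P_s(A;N)$.

\begin{corollary}\label{equiv}
Fix $s>2$. Then \eqref{conj} holds for this $s$ if and only if there is an asymptotically $s$-optimal sequence $\omega_N\subset[0,1]^2$ for which the proportion of points of $\sqrt N\,\omega_N$ that are not $\delta_s$-regular has lower limit zero.
\end{corollary}

Adding one Gaussian to the Riesz kernel can change the global picture.

\begin{theorem}\label{plane}
For every sufficiently large $s$ there are $A,\alpha>0$ and a periodic planar configuration $Y$ of density one such that, for $f(x)=|x|^{-s}+Ae^{-\alpha|x|^2}$,
$$
P_f(Y)>1.03\,P_f(X)\quad\text{for every lattice $X$ of density one.}
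$$
The same holds for a suitable sum of two Gaussians.
\end{theorem}

\begin{example}
On the circle, equally spaced points maximize polarization for decreasing convex functions of the geodesic distance \cite{HKS}. Theorem~\ref{global} below shows that on the line $\Z$ fails to be optimal for some sum of two Gaussians.
\end{example}

\begin{example}
Since $E_8$ is not the best covering lattice, it was not expected to be universally optimal for polarization, while the Leech lattice remained a candidate (see \cite[Section 1.2]{BFS}). Theorem~\ref{global} excludes the Leech lattice, whether or not it gives the thinnest covering of $\R^{24}$.
\end{example}

\section{Statement of the main results}\label{S3}

For $d\geqslant1$ put
\begin{equation}\label{gammad}
\gamma_d:=\pi^{-d/2}\int_{|x|\leqslant r}\left(e^{-r^2}-e^{-|x-re_1|^2}\right)dx,\qquad r=\frac{\sqrt d}{2}.
\end{equation}
We show in Section~\ref{S10} that $\gamma_d>0$ and that $\gamma_2=0.036\ldots$.

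\begin{theorem}\label{global}
Let $d\geqslant1$ and $0<\gamma<\gamma_d$. There are a Gaussian $g$, an admissible potential $f=g+h$ and a periodic configuration $Y\subset\R^d$ of density one such that
$$
P_f(Y)>(1+\gamma)P_f(X)
$$
for every configuration $X$ of density one that is a lattice or satisfies $P_g(X)\geqslant P_g(\Z^d)$. One may take $h$ to be a Gaussian, or a multiple of $|x|^{-s}$ for any sufficiently large $s$.

In particular, no configuration is optimal for both $g$ and $f$, and no configuration in $\R^d$ is universally optimal for polarization.
\end{theorem}

For a periodic $\delta$-hexagonal configuration, let $D(X)$ be the mean of $(|x-x'|-a)^2$ over pairs of neighbors.

\begin{theorem}\label{local}
For every admissible potential $f$ on $\R^2$ there are $\delta,c_f>0$ such that
$$
P_f(X)\leqslant P_f(\Lambda)
$$
for every $\delta$-hexagonal configuration $X$ of lower density at most one. If moreover $X$ is periodic of density one, then
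$$
P_f(X)\leqslant P_f(\Lambda)-c_fD(X),
$$
so that $P_f(X)=P_f(\Lambda)$ only when $X$ is congruent to $\Lambda$.
\end{theorem}

The order of the quantifiers cannot be reversed.

\begin{theorem}\label{sharp}
For every $\delta\in(0,1/10)$ there are a sum $f$ of two Gaussians and a periodic $\delta$-hexagonal configuration $Y$ of density one with $P_f(Y)>P_f(\Lambda)$.
\end{theorem}

Theorems~\ref{riesz} and \ref{plane} are special cases of Theorems~\ref{local} and \ref{global}, respectively.

\section{Comparison with energy}\label{S4}

The lattices $\Z$, $E_8$ and the Leech lattice minimize the energy per point for every admissible potential \cite{CK,CKMRV}. For $\Lambda$, Lebl\'e \cite{Leb} proved local optimality under small bounded displacements, and global optimality is proved in the recent preprint \cite{OAI}. None of these results is used below.

Energy is linear in $f$, so optimality for all Gaussians implies universal optimality. Polarization is only superadditive in $f$: two potentials may be small at different places, and their sum large everywhere. Theorem~\ref{global} exploits this. We empty some large balls and put most of their points at the centers. A wide Gaussian is then above its mean throughout these balls. The points saved improve the covering everywhere else, where a steep potential takes over.

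This mechanism gives no evidence against \eqref{conj}, because it needs a kernel that is not subharmonic. Indeed, let $k$ be admissible, integrable and subharmonic off the origin, and let $\varrho$ be a smooth periodic density of mean one. At a minimum point $y$ of a periodic solution of $-\Delta\varphi=\varrho-1$, we have both $\varrho(y)\leqslant1$ and
$$
k*(\varrho-1)(y)=-\int\big(\varphi(y+x)-\varphi(y)\big)\Delta k(x)\,dx\leqslant0.
$$
Riesz kernels with $s>d$ are superpositions of such kernels.

The local problems also differ. For energy the first variation vanishes, and the Hessian must be controlled on all Fourier modes. For polarization the first variation at the holes vanishes only on average, and a nonzero fluctuation already lowers the minimum. We show that, for every admissible $f$, the only Fourier modes without such a fluctuation are slidings of parallel rows. On these modes, Jacobi's triple product gives the sign of the second variation.

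We borrow three ideas. As in \cite{FS19,BFS}, we evaluate the potential near a circumcenter, at a point independent of $f$. As in \cite{Leb}, we reduce to periodic displacements and expand them in Fourier modes. As in geometric rigidity estimates \cite{FJM}, we control rotations by strains in an integral norm.

\section{Proofs}\label{S5}

Sections~\ref{S6} and \ref{S7} treat the first and second variations. Section~\ref{S8} proves Theorem~\ref{local}, and Section~\ref{S9} deduces Corollary~\ref{equiv}. Section~\ref{S10}, which is independent of these, proves Theorems~\ref{global} and \ref{sharp}. The rest of this section collects preliminaries.

In Sections~\ref{S5}--\ref{S8}, $f$ is a fixed admissible potential on $\R^2$, the letter $C$ denotes constants depending only on $f$, and $\delta$ is sufficiently small. The class \eqref{adm} is invariant under dilations, so we rescale to have
$$
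a=1,\qquad \Lambda=\Z(1,0)+\Z(\tfrac12,\tfrac{\sqrt3}2).
$$
Densities are then measured relative to that of $\Lambda$. Functions on $\Lambda$ are extended affinely to each fundamental triangle. The holes form two classes $\pm c_0+\Lambda$, where $c_0=(\frac12,\frac{\sqrt3}6)$. Differentiating under the integral in \eqref{adm} gives
\begin{equation}\label{deriv}
|x|^j|\nabla^jf(x)|\leqslant Cf(x/2),\qquad j\leqslant3.
\end{equation}
The weight $w(x):=f(x/4)$ is summable over $\Lambda-c$ for each hole $c$.

\begin{lemma}\label{param}
If $X$ is $\delta$-hexagonal, then $X=\Phi(\Lambda)$ for a piecewise affine homeomorphism $\Phi$ of $\R^2$ such that
\begin{equation}\label{strain}
\dist(\nabla\Phi,SO(2))\leqslant C\delta .
\end{equation}
In particular, $\Phi$ is bi-Lipschitz with constant $1+C\delta$. If $X$ is periodic, then $\Phi(x)=Ax+v(x)$, with $A$ linear and $v$ periodic under a sublattice of $\Lambda$.
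\end{lemma}

\begin{proof}
The six neighbors of a point are at least $1-\delta$ apart, so they lie within $C\delta$ of the vertices of a regular hexagon. Consecutive ones are therefore neighbors of each other. Thus each connected component of the neighbor graph spans a triangulated surface in which every vertex has degree six. With the equilateral metric this surface is flat and complete, so its universal cover is the plane triangulated by $\Lambda$.

The natural piecewise affine map $\Phi$ from this cover to $\R^2$ is locally bi-Lipschitz with a uniform constant. Hence it is a covering map, and so a homeomorphism, which we may take to preserve orientation. This gives \eqref{strain}, and $\Phi$ and $\Phi^{-1}$ are $(1+C\delta)$-Lipschitz. Every point of the plane is at distance less than $1-\delta$ from $\Phi(\Lambda)$, so $X$ has no other points.

Finally, a period of $X$ induces an orientation-preserving automorphism of the triangulation of $\Lambda$ with no fixed point in the plane. Such an automorphism is a translation.
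\end{proof}

Let $u:\Lambda\to\C^2$ have bounded differences along edges. Let $c$ be a hole, and let $c+\tau_1,c+\tau_2,c+\tau_3$ be the vertices of its triangle. Then $\sum\tau_i=0$ and $\sum\tau_i\otimes\tau_i=\frac12I$. Define
$$
z_c(u):=2\sum_{i=1}^3\big(\tau_i\cdot u(c+\tau_i)\big)\tau_i,\qquad
\xi_c(x):=u(c+x)-z_c(u)\quad(x\in\Lambda-c),
$$
where the dot product is bilinear. The vector $z_c(u)$ is the first-order displacement of the circumcenter. Since $z_c$ reproduces constants, $\xi_c$ is unchanged when a constant is added to $u$, and $|\xi_c(x)|=O(|x|)$. With sums over $x\in\Lambda-c$, put
$$
L_c(u):=\sum\nabla f(x)\cdot\xi_c(x),\qquad
Q_c(u):=\frac12\sum\overline{\xi_c(x)}\cdot\nabla^2f(x)\,\xi_c(x),
$$
$$
r_c(u):=\sum w(x)\frac{|\xi_c(x)|^3}{|x|^3}.
$$
These series converge absolutely by \eqref{deriv}, and their definitions respect the symmetries of $\Lambda$. Threefold symmetry gives $\sum\nabla f(x)=0$ and $\sum\nabla f(x)\otimes x=-pI$ with $p>0$. Hence
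\begin{equation}\label{affine}
L_c(u)=-p\operatorname{tr}S\qquad\text{if } u(x)=Sx .
\end{equation}

\begin{lemma}\label{taylor}
Let $\Phi$ be a piecewise affine homeomorphism satisfying \eqref{strain}. Put $X=\Phi(\Lambda)$, $u=\Phi-\mathrm{id}$ and
$$
t_c:=U_f(c+z_c(u);X)-P_f(\Lambda).
$$
Then $|t_c|\leqslant C\delta$ and, for every $\lambda>0$,
\begin{equation}\label{pointwise}
t_c(1-2\lambda t_c)\leqslant L_c(u)+Q_c(u)-\lambda L_c(u)^2+C(1+\lambda)r_c(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the gradient of $\Phi$ on the triangle of $c$. Then
$$
y_c:=c+z_c(u)=\Phi(c)+2\sum(\tau_i\cdot M\tau_i)\tau_i .
$$
The sum vanishes when $M$ is a rotation, so $|y_c-\Phi(c)|\leqslant C\delta$. Since $x+\xi_c(x)=\Phi(c+x)-y_c$, it follows that
$$
\big||x+\xi_c(x)|-|x|\big|\leqslant C\delta|x|.
$$
By \eqref{baer}, $t_c=\sum[f(x+\xi_c(x))-f(x)]$. As $f$ is radial, \eqref{deriv} gives $|t_c|\leqslant C\delta$.

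Put $\zeta=|\xi_c(x)|/|x|$, so that $\zeta\leqslant3$. The remainders in the Taylor expansions of $f(x+\xi_c(x))$ to first and second order are at most $Cw(x)\zeta^2$ and $Cw(x)\zeta^3$. For $\zeta\leqslant1/2$ this follows from \eqref{deriv}. For $\zeta>1/2$ it holds because each term is at most $Cw(x)$. Summing, and using the Cauchy--Schwarz inequality for the second estimate, we get
$$
|t_c-L_c-Q_c|\leqslant Cr_c,\qquad |t_c-L_c|^2\leqslant C\sum w\zeta^4\leqslant Cr_c .
$$
Now \eqref{pointwise} follows from $L_c^2\leqslant2t_c^2+2(t_c-L_c)^2$.
\end{proof}

We shall use Jacobi's triple product
\begin{equation}\label{jacobi}
\sum_{j\in\Z}(-1)^jq^{j^2}z^j=\prod_{n\geqslant1}(1-q^{2n})(1-q^{2n-1}z)(1-q^{2n-1}z^{-1}),\qquad0<q<1.
\end{equation}
Together with Poisson summation, it shows that a Gaussian periodized with period $\ell$ is a constant multiple of $\prod_n(1+2q^{2n-1}\cos(2\pi t/\ell)+q^{4n-2})$. Such a function is therefore even, has negative derivative on $(0,\ell/2)$, and has positive second derivative at $\ell/2$.

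\section{The kernel of the first variation}\label{S6}

Let $\Lambda^*=\{K:K\cdot\Lambda\subset2\pi\Z\}$, again a hexagonal lattice. Give $K\in\Lambda^*$ the color $j\in\{0,1,2\}$ if $e^{-iK\cdot c_0}=e^{2\pi ij/3}$. The shortest vectors satisfy $K\cdot c_0\equiv\pm2\pi/3\pmod{2\pi}$, so adjacent points have different colors. For $\alpha>0$ put
$$
G_j(k):=\sum_{K\text{ of color }j}e^{-|k-K|^2/4\alpha}.
$$

\begin{lemma}\label{cone}
Let $K_0,K_1,K_2$ be the vertices of a fundamental triangle of $\Lambda^*$, indexed by color. Let $n_i$ be the inward unit normal to the side opposite $K_i$. If $k$ lies in the closed triangle and is not a vertex, then for $j\ne i$
$$
\partial_{n_i}(G_i-G_j)(k)\geqslant0,
$$
with equality if and only if $k$ lies on the side opposite $K_i$.
\end{lemma}

\begin{proof}
After a similarity, $K_j=(0,0)$, $K_i=(\frac12,\frac{\sqrt3}2)$, and the third vertex is $(1,0)$. Write $k=(x,y)$. On even horizontal rows, the colors $j$ and $i$ occupy the abscissas $3\Z$ and $2+3\Z$. On odd rows they occupy $\frac32+3\Z$ and $\frac12+3\Z$. Hence
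$$
G_i-G_j=\big[\theta(x-2)-\theta(x)\big]H(y)+\big[\theta(x-\tfrac12)-\theta(x-\tfrac32)\big]H(y-\tfrac{\sqrt3}2),
$$
where $\theta$ and $H$ are periodized Gaussians with periods $3$ and $\sqrt3$.

For $0<x<1$ the first bracket is negative and the second is positive, because $\theta$ decreases with the distance to $3\Z$. For $0<y<\frac{\sqrt3}2$ we have $H'(y)<0$ and $H'(y-\frac{\sqrt3}2)>0$. Thus $\partial_y(G_i-G_j)>0$. Both derivatives of $H$ vanish when $y=0$.
\end{proof}

\begin{lemma}\label{kernel}
Let $u(x)=be^{ik\cdot x}$, where $k\notin\Lambda^*$ and $b\in\C^2\setminus\{0\}$. If $L_c(u)=0$ for every hole $c$, then $k$ lies on a side of a fundamental triangle of $\Lambda^*$, and $b$ is a complex multiple of the normal to that side.
\end{lemma}

\begin{proof}
Put $V=\sum_{x\in\Lambda-c_0}\nabla f(x)e^{ik\cdot x}$. Up to factors of modulus one, $L_{c_0}(u)$ and $L_{-c_0}(u)$ equal $V\cdot b$ and $\overline V\cdot b$. So $V\cdot\operatorname{Re}b=V\cdot\operatorname{Im}b=0$, and it suffices to treat real $b\neq0$ with $V\cdot b=0$.

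Poisson summation, applied to each Gaussian in \eqref{adm}, gives
$$
V=\frac{4\pi i}{\sqrt3}\int_0^\infty\nabla\big(G_0+e^{2\pi i/3}G_1+e^{4\pi i/3}G_2\big)(k)\,d\mu(\alpha).
$$
Each difference $G_i-G_j$ is a real-linear function of the expression in parentheses. Therefore
\begin{equation}\label{vanish}
\int_0^\infty\partial_b(G_i-G_j)(k)\,d\mu(\alpha)=0\qquad\text{for all }i,j.
\end{equation}

Choose a closed triangle containing $k$. Since $n_0+n_1+n_2=0$, we can write $b=\beta n_i-\beta'n_j$ with $i\ne j$ and $\beta,\beta'\geqslant0$. Then
$$
\partial_b(G_i-G_j)=\beta\,\partial_{n_i}(G_i-G_j)+\beta'\,\partial_{n_j}(G_j-G_i).
$$
By Lemma~\ref{cone}, both terms are nonnegative for every $\alpha$. So \eqref{vanish} forces $k$ to lie opposite $K_i$ if $\beta>0$, and opposite $K_j$ if $\beta'>0$. As $k$ is not a vertex, exactly one of $\beta,\beta'$ is nonzero.
\end{proof}

\section{Negativity of the second variation}\label{S7}

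Translating $k$ by $\Lambda^*$ and rotating by a multiple of $\pi/3$, we can bring any wave in the conclusion of Lemma~\ref{kernel} to a multiple of the following one, which slides the horizontal rows along themselves.

\begin{lemma}\label{slide}
There is $c_1>0$ such that, for $u(x)=e^{i\kappa x_2}e_1$ and $\phi=\frac{\sqrt3}2\kappa$,
$$
Q_c(u)\leqslant-c_1(1-\cos\phi)\qquad\text{for every hole }c.
$$
\end{lemma}

\begin{proof}
A point reflection exchanges the two classes of holes and changes the sign of $\phi$, so we may take $c=c_0$. By \eqref{adm} it suffices to treat $f(x)=e^{-\alpha|x|^2}$, with a constant that is positive and continuous in $\alpha$.

The set $\Lambda-c_0$ consists of the points $\big(n+\frac{j-1}2,\frac{\sqrt3}2(j-\frac13)\big)$, $n,j\in\Z$. The upper vertex of the triangle has $\tau_i\cdot e_1=0$, so $z_{c}(u)=e_1$. Thus $\xi_c=(e^{ij\phi}-1)e_1$ on row $j$, and
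$$
Q_c(u)=\sum_j(1-\cos j\phi)\,\vartheta''\big(\tfrac{j-1}2\big)g_j,
$$
where $\vartheta(t)=\sum_ne^{-\alpha(t+n)^2}$ and $g_j=e^{-\frac34\alpha(j-\frac13)^2}$.

We know that $\vartheta''(\frac12)>0$. The Fourier coefficients of $\vartheta$ are positive, so $\vartheta''(0)\leqslant-\vartheta''(\frac12)$. Consequently
\begin{equation}\label{QE}
Q_c(u)\leqslant\vartheta''(\tfrac12)\big(E(0)-\operatorname{Re}E(\phi)\big),\qquad E(\phi):=\sum_j(-1)^jg_je^{ij\phi}.
\end{equation}

Put $\beta=e^{-\alpha/4}$ and $z=e^{i\phi}$. Then $g_j=\beta^{1/3}\beta^{3j^2-2j}$, and \eqref{jacobi} gives
$$
E(\phi)=\beta^{1/3}\prod_{n\geqslant1}(1-\beta^{6n})(1-\beta^{6n-5}z)(1-\beta^{6n-1}\bar z).
$$
Hence $E(0)>0$ and
$$
\frac{E(\phi)}{E(0)}=\big(1+s_1(1-z)\big)\big(1+s_2(1-\bar z)\big)\big(1+s_3(1-z)\big)\cdots,
$$
where $s_1>s_2>\cdots$ are the values of $\beta^m/(1-\beta^m)$ at $m=1,5,7,11,\ldots$.

Each factor has modulus at least one. The arguments of the factors lie in $(-\pi/2,\pi/2)$, alternate in sign, and do not increase in absolute value. So the product has at least the modulus of the first factor, and its argument is no larger in absolute value. Its real part is therefore at least that of the first factor, namely $1+s_1(1-\cos\phi)$. By \eqref{QE},
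$$
Q_c(u)\leqslant-\vartheta''(\tfrac12)E(0)\,s_1(1-\cos\phi). \qedhere
$$
\end{proof}

We write $\av{\cdot}$ for the mean over the holes, or equivalently the triangles, in a period. A \emph{shear} is a linear map $Sx=\tau(n\cdot x)n^\perp$, with $\tau\in\R$ and $n,n^\perp$ orthonormal.

\begin{proposition}\label{coercive}
There are $\lambda,c_2>0$ with the following property. If $u(x)=Sx+v(x)$, where $S$ is a shear and $v:\Lambda\to\R^2$ is periodic under a sublattice of finite index, then
$$
\av{L(u)}=0,\qquad \av{Q(u)-\lambda L(u)^2}\leqslant-c_2\av{|\nabla u|^2}.
$$
\end{proposition}

\begin{proof}
First consider the shear $u=(n\cdot x)n^\perp$. The mean $\av{Q(u)}$ is a trigonometric polynomial of degree at most four in the angle of $n$. It has period $\pi/3$, so it is constant. Dividing the inequality of Lemma~\ref{slide} by $\kappa^2$ and letting $\kappa\to0$ shows that this constant is negative.

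Next let $\Omega$ be the closed Voronoi cell of $\Lambda^*$ at the origin. Consider the compact set of triples $(\rho,n,b)$ with $\rho\geqslant0$, $n\in\R^2$, $b\in\C^2$, $|n|=|b|=1$ and $\rho n\in\Omega$. To each triple attach the displacement
$$
u(x)=\rho^{-1}(e^{i\rho n\cdot x}-1)\,b\quad(\rho>0),\qquad u(x)=i(n\cdot x)\,b\quad(\rho=0).
$$
Here $|L_c(u)|$ and $Q_c(u)$ depend only on the class of $c$, and $\av{\cdot}$ means the average of the two values. Since $|\xi_c(x)|\leqslant C|x|$, dominated convergence shows that $\av{|L|^2}$ and $\av Q$ are continuous functions of the triple.

Wherever $\av{|L|^2}=0$, we have $\av Q<0$. For $\rho>0$ this follows from Lemmas~\ref{kernel} and \ref{slide}. For $\rho=0$, \eqref{affine} gives $n\cdot b=0$, so $u$ is a complex multiple of a shear. By compactness there are $\lambda,c_3>0$ such that $\av{Q-\lambda|L|^2}\leqslant-c_3$ for all triples.

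Now let $u=Sx+v$, and expand $v=\sum_kb_ke^{ik\cdot x}$ over finitely many $k\in\Omega$ that are distinct modulo $\Lambda^*$. For fixed $x$, the contribution of $Sx$ to $\xi_c(x)$ is constant on a class of holes, and that of $v$ has mean zero there. Together with \eqref{affine}, this gives $\av{L(u)}=0$ and shows that the mixed terms in $\av{Q-\lambda L^2}$ vanish. By orthogonality of the waves,
$$
\av{Q(u)-\lambda L(u)^2}\leqslant-c_3\Big(\tau^2+\sum_k|k|^2|b_k|^2\Big)\leqslant-c_2\av{|\nabla u|^2}. \qedhere
$$
\end{proof}

\section{An estimate of $P_f(X)$ from above}\label{S8}

In this section we prove Theorem~\ref{local}. Fix $\lambda$ as in Proposition~\ref{coercive}, and let $\mathcal R_c(u)$ denote the right-hand side of \eqref{pointwise}. We identify $\R^2$ with $\C$ and write $\partial,\bar\partial$ for the complex derivatives.

\begin{lemma}\label{key}
For every $u$ as in Proposition~\ref{coercive},
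$$
\av{\mathcal R(u)}\leqslant-c_2\av{|\nabla u|^2}+C\av{|\bar\partial u|^3}.
$$
\end{lemma}

\begin{proof}
It suffices to show that $\av{r(u)}\leqslant C\av{|\bar\partial u|^3}$. The vector $\xi_c(x)$ is a combination, with bounded coefficients, of $O(|x|)$ differences of $u$ along edges. Minkowski's inequality therefore gives $\av{r(u)}\leqslant C\av{|\nabla u|^3}$.

The Beurling transform is bounded on $L^3$ \cite[Chapter 4]{AIM}. That is, $\|\partial\psi\|_3\leqslant C\|\bar\partial\psi\|_3$ for compactly supported Lipschitz $\psi$, with an absolute constant. Apply this to $v(x)\chi(x/R)$, with a smooth cutoff $\chi$, and let $R\to\infty$. We obtain $\av{|\partial v|^3}\leqslant C\av{|\bar\partial v|^3}$, with $C$ independent of the period. Finally, $\av{\bar\partial u}=\bar\partial(Sx)$ and $|\partial(Sx)|=|\bar\partial(Sx)|=|\tau|/2$. Hence $\av{|\nabla u|^3}\leqslant C\av{|\bar\partial u|^3}$.
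\end{proof}

A matrix $A$ with $\det A=1$ preserves the length of some unit vector. After a rotation of the image it fixes that vector, and then $A=I+S$ with $S$ a shear. Note also that \eqref{strain} gives $|\bar\partial u|=|\bar\partial\Phi|\leqslant C\delta$ for $u=\Phi-\mathrm{id}$. We take $\delta$ so small that $|2\lambda t_c|\leqslant1/2$ in Lemma~\ref{taylor}.

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose first that $X$ is periodic of density one. In Lemma~\ref{param} we then have $\det A=1$, so after rotating $X$ we may assume that $u=Sx+v$ with $S$ a shear. Lemmas~\ref{taylor} and \ref{key} give, for small $\delta$,
$$
\av{t(1-2\lambda t)}\leqslant(-c_2+C\delta)\av{|\nabla u|^2}\leqslant-\tfrac12c_2\av{|\nabla u|^2}.
$$
The weights $1-2\lambda t_c$ lie in $[\frac12,\frac32]$. Therefore
$$
P_f(X)-P_f(\Lambda)\leqslant\min_ct_c\leqslant-\tfrac13c_2\av{|\nabla u|^2}\leqslant-c_fD(X).
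$$
If $D(X)=0$, all triangles are equilateral and $X$ is congruent to $\Lambda$.

Now let $X$ have lower density at most one, attained along radii $R_n\to\infty$. After passing to a subsequence, the maps $\Phi(R_nx)/R_n$ converge locally uniformly to an orientation-preserving bi-Lipschitz homeomorphism $\Psi$, with constant $1+C\delta$. Counting points shows that $|\Psi^{-1}(B_1)|\leqslant|B_1|$. Hence $\Psi$ has a point of differentiability at which its derivative $A$ satisfies $1\leqslant\det A\leqslant1+C\delta$.

Multiply $X$ and $\Phi$ by $(\det A)^{-1/2}$. By \eqref{contract} this does not decrease $P_f(X)$, and it preserves \eqref{strain} with a larger constant. After a rotation we may thus assume that $A=I+S$ with $S$ a shear.

By differentiability and a diagonal choice, there are rhombi $W_j$ made of fundamental triangles, with side lengths $\ell_j\to\infty$, and vectors $b_j$, such that
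$$
|\Phi(x)-Ax-b_j|\leqslant\ep_j\ell_j\quad\text{on }W_j,
$$
where $\ep_j\to0$ and $\ep_j\ell_j\geqslant1$. For $x\in\Lambda\cap W_j$ put
$$
v_j(x)=\min\Big\{1,\frac{\dist(x,\partial W_j)}{\ep_j\ell_j}\Big\}\big(\Phi(x)-Ax-b_j\big).
$$
Extend $v_j$ periodically and let $u_j=Sx+v_j$. The gradients of the $u_j$ are uniformly bounded, and $u_j=u-b_j$ on $W_j$ outside a boundary layer of relative area $O(\ep_j)$.

For each fixed $x$, the values of $\xi_c(x)$ for $u$ and for $u_j$ therefore agree at all but a proportion $o(1)$ of the relevant holes in $W_j$. Both are $O(|x|)$. By dominated convergence, the mean of $\mathcal R_c(u)$ over $W_j$ is $\av{\mathcal R(u_j)}+o(1)$. Moreover,
$$
\av{|\bar\partial u_j|^3}\leqslant C\delta\av{|\nabla u_j|^2}+o(1).
$$
So Lemmas~\ref{taylor} and \ref{key} show that the mean of $t_c(1-2\lambda t_c)$ over $W_j$ is at most $o(1)$. Hence $\inf_ct_c\leqslant0$, and $P_f(X)\leqslant P_f(\Lambda)$.
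\end{proof}

\section{Proof of Corollary~\ref{equiv}}\label{S9}

From now on $\Lambda$ again has density one. Put $\ell_N=\sqrt N(1-N^{-1/8})$ and take the points of $\Lambda\cap[0,\ell_N]^2$. Repeat $m$ times each point within distance $N^{1/4}$ of the boundary, where $m$ is a large constant. For large $N$ this uses $N-o(N)$ points, and fewer than $N$. Put the remaining ones on top of a boundary point already chosen.

At distance at least $N^{1/4}/2$ from the boundary, the potential is at least $P_s(\Lambda)-o(1)$. Elsewhere in the square, a nearby $m$-fold point alone contributes more than $P_s(\Lambda)$. Rescaling to $[0,1]^2$ shows that $\sigma_{s,2}\geqslant P_s(\Lambda)$. If equality holds, the resulting sequence is asymptotically optimal, and all but $o(N)$ points of $\sqrt N\,\omega_N$ are $\delta_s$-regular.

Conversely, let $\omega_N$ be asymptotically optimal, and pass to a subsequence along which the proportion of irregular points tends to zero. Let $z$ be uniformly distributed in $[0,1]^2$ and put $X_N=\sqrt N(\omega_N-z)$. For every Borel set $B$,
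\begin{equation}\label{intensity}
\mathbb E\,\#(X_N\cap B)\leqslant|B|.
\end{equation}
Along a further subsequence, $X_N$ therefore converges in law, in the vague topology, to a random configuration $X$ that also satisfies \eqref{intensity}. The expected number of irregular points of $X_N$ in any fixed disc tends to zero. Regularity passes to vague limits, so almost surely every point of $X$ is $\delta_s$-regular.

Fix $y\in\R^2$. With probability tending to one, the potential of $X_N$ at $y$ is at least $\sigma_{s,2}-o(1)$. By \eqref{intensity}, the points farther than $R$ from $y$ contribute $O(R^{2-s})$ in expectation, uniformly in $N$. Thus the potential of $X$ at $y$ is almost surely at least $\sigma_{s,2}$. Taking a countable dense set of points $y$ and using continuity, we get $P_s(X)\geqslant\sigma_{s,2}$ almost surely. In particular $X$ is nonempty.

By Fatou's lemma, $X$ has lower density at most one with positive probability. Theorem~\ref{riesz} now gives $\sigma_{s,2}\leqslant P_s(\Lambda)$. \qed

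\section{Configurations that exceed every lattice}\label{S10}

In this section we prove Theorems~\ref{global} and \ref{sharp}. Put
$$
g_1(x)=\pi^{-d/2}e^{-|x|^2},\qquad g_T(x)=T^{-d}g_1(x/T).
$$
Let $B$ be the closed ball of radius $r=\sqrt d/2$ about the origin. Moving the mass of $B$ to its center changes the potential at $y$ by
\begin{equation}\label{void}
|B|\,g_1(y)-g_1*1_B(y)=g_1(y)\int_B\big(1-e^{-|x|^2}\cosh(2x\cdot y)\big)\,dx .
\end{equation}
The mean of $\cosh(2x\cdot y)$ over the directions of $x$ is at most $e^{2|x|^2|y|^2/d}$, as one sees by comparing power series. For $y\in B$ this is at most $e^{|x|^2/2}$, so the integral in \eqref{void} is positive. Both factors in \eqref{void} decrease with $|y|$. Hence \eqref{void} is at least $\gamma_d>0$ on $B$.

For $d=2$, polar coordinates about $re_1$ give
$$
\gamma_2=\tfrac12e^{-1/2}-\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\big(1-e^{-2\cos^2\theta}\big)d\theta
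=\tfrac12\big(e^{-1/2}+e^{-1}I_0(1)-1\big)=0.036\ldots,
$$
where $I_0(1)=\sum_n4^{-n}(n!)^{-2}=1.266\ldots$.

\begin{lemma}\label{profile}
Let $0<\gamma'<\gamma_d$ and let $\Gamma\subset\R^d$ be a lattice. There are an integer $M$, a number $\eta>0$ and a smooth positive $M\Gamma$-periodic function $\varrho$ of mean one such that, at every $y$,
$$
\varrho(y)\geqslant1+\eta\qquad\text{or}\qquad g_1*\varrho(y)\geqslant1+\gamma'.
$$
\end{lemma}

\begin{proof}
Let $B'$ be a slightly larger closed ball than $B$, and let $\psi$ be a mollification of the measure $(1-\ep)|B|\delta_0-1_B$. For suitable $B'$, small $\ep>0$ and a narrow mollifier, $\psi$ is supported in $B'$ and $g_1*\psi>\gamma'$ on $B'$. Also $\psi\geqslant-1$ and $\int\psi<0$. Put
$$
\varrho=1+\eta+\sum_{p\in M\Gamma}\psi(\cdot-p),
$$
where $\eta>0$ is chosen to make the mean equal to one. For large $M$ the balls $B'+p$ are disjoint, and the second alternative holds on each of them. The first holds outside them.
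\end{proof}

Let $n(\ell,t)$ be the least number of closed balls of radius $t$ that cover a cube of side $\ell$. Their centers may be taken in the cube. By scaling, subadditivity and the volume bound, there is $\rho>0$ such that
\begin{equation}\label{cover}
n(\ell,t)\geqslant(\ell\rho/t)^d,\qquad n(\ell,t)\sim(\ell\rho/t)^d\quad\text{as }\ell\to\infty .
\end{equation}
The value of $\rho$ is not needed.

\begin{proof}[Proof of Theorem~\ref{global}]
\emph{Parameters.} Choose $\gamma'<\gamma_d$ and $\ep>0$ with
\begin{equation}\label{margin}
(1+\gamma)(1+\ep)<1+\gamma'-\ep .
\end{equation}
Take $\varrho,\eta,M$ from Lemma~\ref{profile} with $\Gamma=\Z^d$. Choose $\rho_1<\rho_2<\rho$ with $(\rho/\rho_1)^d<1+\eta/2$. Then fix $\ell$ so large that $\ell^{-d}<\ep/2$,
$$
n(\ell,\rho_1)\leqslant(1+\eta/2)\ell^d-1,\qquad \beta:=1-(1+2\rho_2/\ell)^d(\rho_2/\rho)^d>0 .
$$
Put $\ep_1=\ep\beta/4$. Let $T$ be a large multiple of $\ell$, let $g=g_T$, and let $f=g+h$, where
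$$
h(x)=(1+\gamma_d)\,e^{\alpha(\rho_1^2-|x|^2)}\qquad\text{or}\qquad h(x)=(1+\gamma_d)(\rho_1/|x|)^s .
$$
The exponent $\alpha$ or $s$ will be taken large.

\emph{An estimate of $P_f(Y)$ from below.} Tile $\R^d$ by the grid of cubes of side $\ell$. In each cube $W$ place $\lfloor\int_W\varrho(x/T)\,dx\rfloor$ points, periodically under $MT\Z^d$. Whenever this number is at least $n(\ell,\rho_1)$, arrange the points so that the balls of radius $\rho_1$ about them cover $W$. The resulting configuration $Y$ has density at most one.

For large $T$, Riemann sums give
$$
U_g(y;Y)\geqslant g_1*\varrho(y/T)-\ep\qquad\text{for all }y.
$$
If $\varrho(y/T)\geqslant1+\eta$, then for large $T$ the cube containing $y$ receives at least $n(\ell,\rho_1)$ points, and so $U_h(y;Y)\geqslant1+\gamma_d$. By Lemma~\ref{profile},
\begin{equation}\label{Ylower}
P_f(Y)\geqslant1+\gamma'-\ep .
\end{equation}
By \eqref{contract}, we may contract $Y$ to density one.

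\emph{An estimate of $P_f(X)$ from above.} Let $X$ have density one. Call $y$ \emph{deep} if $\dist(y,X)>\rho_2$. Let $F=g+\min\{h,h(\rho_2e_1)\}$, so that $U_f=U_F$ at deep points, and put
$$
F^\sharp(z)=\sup\{F(y):y\in z+[0,\ell]^d\}.
$$
Since $\rho_1<\rho_2$, we have $\int F^\sharp\leqslant1+\ep_1$ when $T$ and the exponent of $h$ are large.

We use the following fact. If $H\geqslant0$ has an integrable radially decreasing majorant, then the means of $\sum_{x\in X}H(z-x)$ over $z\in B_R$ have upper limit at most $\int H$. This is clear for compactly supported $H$. The tail is controlled by writing a majorant as a superposition of indicators of balls and using $\#(X\cap B_R)=O(R^d)$.

Suppose first that $P_g(X)\geqslant1-\ep_1$. The function $\sum_xF^\sharp(z-x)$ is everywhere at least $1-\ep_1$, and its upper mean is at most $1+\ep_1$. It therefore exceeds $1+\ep$ on a set of upper density at most $2\ep_1/\ep=\beta/2$.

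If the cube $z+[0,\ell]^d$ has no deep point, then by \eqref{cover} the concentric cube of side $\ell+2\rho_2$ contains at least $(\ell\rho/\rho_2)^d$ points of $X$. The upper mean of this count is at most $(\ell+2\rho_2)^d$, so such $z$ have upper density at most $1-\beta$. Some $z$ avoids both exceptional sets. At a deep point of its cube we obtain
\begin{equation}\label{Xupper}
P_f(X)\leqslant1+\ep .
\end{equation}

It remains to apply this to the configurations in the theorem. Fix an integer $m\geqslant2$ with $(1+\ep_1)/(1-1/m)\leqslant1+\ep$, and put $R_0=\max\{\sqrt d,3m\rho_2\}$. If a lattice of density one has covering radius at most $R_0$, then comparison with the integral over its Voronoi cells gives $P_g\geqslant1-O(R_0/T)\geqslant1-\ep_1$ for large $T$. Thus \eqref{Xupper} holds for these lattices, among them $\Z^d$, and for every $X$ with $P_g(X)\geqslant P_g(\Z^d)$.

Finally, let $X$ be a lattice of covering radius greater than $R_0$. Its Voronoi cell at the origin contains a segment $[0,R_0e]$ with $|e|=1$. The translates of the set of non-deep points by $3j\rho_2e$, $0\leqslant j<m$, are then pairwise disjoint. So the deep points occupy at least the fraction $1-1/m$ of the torus $\R^d/X$. The mean of $U_F$ over the torus is at most $1+\ep_1$, and \eqref{Xupper} follows again.

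The theorem follows from \eqref{margin}, \eqref{Ylower} and \eqref{Xupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Apply Lemma~\ref{profile} with $\Gamma=\Lambda$. Put $\psi=\varrho-1$ and $\kappa=\min\{\eta,\gamma'\}$, so that $\max\{\psi,g_1*\psi\}\geqslant\kappa$ everywhere. Let $\varphi$ be a periodic solution of $-\Delta\varphi=\psi$. For a small $\ep>0$ and an integer $T$, define
$$
\Theta(y)=y+\ep\nabla\varphi(y),\qquad Y=T\,\Theta(\Lambda/T).
$$
Then $Y$ is periodic of density one, and it is $\delta$-hexagonal for all $T$ once $\ep$ is small.

As $T\to\infty$, uniformly in $y$,
$$
U_{g_T}(Ty;Y)\longrightarrow\int g_1(y-\Theta(x))\,dx=1+\ep\,g_1*\psi(y)+O(\ep^2).
$$
Up to $o(1)$, the triangle of $Y$ that contains $Ty$ is the image of a fundamental triangle under $I+\ep\nabla^2\varphi(y)+O(\ep^2)$. By threefold symmetry, the first variation of the circumradius is proportional to the trace. With $\rho_0=a/\sqrt3$, the circumradius is therefore
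$$
\rho_0\big(1-\tfrac12\ep\psi(y)+O(\ep^2)\big)+o(1).
$$
Every point of a triangle is within the circumradius of some vertex.

Fix $\ep$ small and then $T$ large, and put $\rho_1=\rho_0(1-\kappa\ep/3)$. Every point of the plane then either lies within $\rho_1$ of $Y$ or satisfies $U_{g_T}(\cdot\,;Y)\geqslant1+\kappa\ep/2$. For
$$
f(x)=g_T(x)+2e^{\alpha(\rho_1^2-|x|^2)}
$$
this gives $P_f(Y)\geqslant1+\kappa\ep/2$.

We may also assume that $U_{g_T}(c;\Lambda)<1+\kappa\ep/4$ at a hole $c$. Since $\rho_1<\rho_0$, the second Gaussian contributes less than $\kappa\ep/4$ at $c$ when $\alpha$ is large. Hence $P_f(\Lambda)<P_f(Y)$.
\end{proof}

\end{document}
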